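\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Pl}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\coK}{{}^{\mathrm{co}}\mathcal K}
\newcommand{\MA}{\mathfrak A^{\times}}
\newcommand{\coMA}{{}^{\diamond}\mathfrak A^{\times}}
\newcommand{\T}{\mathbb T}
\newcommand{\tb}{\mathfrak T}
\newcommand{\TMat}{\operatorname{TMat}}
\newcommand{\len}{\operatorname{len}}

\title[Longest subwords and tropical representations]
{Longest subwords, the cloaktic monoid,\\ and tropical representations of the plactic monoid}
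\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Izhakian represented the cloaktic and co-cloaktic monoids faithfully by
triangular tropical matrices, and combined the two into a representation of
the plactic monoid $\Pl_n$ that is faithful for $n=3$. We give a short proof
of this theorem, in which no product of matrices or of tableaux is computed.
Up to sign, each entry of the second representation counts the deletions
needed to destroy one decreasing subword. The Knuth relations then reduce to
a test on words of at most three letters, and faithfulness is read off from
six entries. The same test, applied to column insertion, gives a short proof
of the theorem of Johnson and Kambites that every $\Pl_n$ has a faithful
tropical representation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

This paper gives an elementary derivation of the tropical representations of
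the plactic monoid. The \textbf{plactic monoid} $\Pl_n$ is generated by the
alphabet $\A_n=\{1<\dots<n\}$, subject to the \textbf{Knuth relations}
\begin{equation}\label{eq:knt}
 acb=cab\quad(a\le b<c),\qquad\quad bac=bca\quad(a<b\le c). \tag{KNT}
\end{equation}
It is the monoid of Young tableaux, and goes back to Schensted \cite{Sch},
Knuth \cite{Kn}, and Lascoux and Sch\"utzenberger \cite{LS}.

Izhakian \cite{Iz} approached $\Pl_n$ through two other quotients of the free
monoid $\A_n^*$. In the \textbf{cloaktic monoid} $\K_n$, two words are equal
when, for each interval of $\A_n$, their longest nondecreasing subwords over
that interval have the same length. In the \textbf{co-cloaktic monoid}
$\coK_n$, two words $u,v$ are equal when $\partial(u)$ and $\partial(v)$ are
equal in $\K_n$. Here the \textbf{co-mirroring} $\partial$ is the
endomorphism of $\A_n^*$ that sends a letter $\ell$ to the decreasing word
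formed by all the letters other than $n+1-\ell$.

He also defined two explicit maps $\mho$ and $\Omega$ from $\A_n^*$ to the
semigroup $\TMat_n(\T)$ of upper triangular tropical matrices
(Definition~\ref{def:maps}). Writing $\MA_n$ and $\coMA_n$ for their images,
his main result reads as follows
\cite[\S5, Theorems 7.17 and 7.18, Corollary 7.19]{Iz}.

\begin{theorem*}[Izhakian]
Let $n\ge2$.
\begin{enumerate}
\item[(i)] $\mho$ and $\Omega$ induce monoid isomorphisms $\K_n\to\MA_n$ and
$\coK_n\to\coMA_n$.
\item[(ii)] The pair $(\mho,\Omega)$ induces a monoid homomorphism
$\wp_n:\Pl_n\to\MA_n\times\coMA_n$, which is onto each factor.
\item[(iii)] $\wp_3$ is injective.
\item[(iv)] Every semigroup identity of $\TMat_n(\T)$ holds in $\K_n$ and in
$\coK_n$, and every semigroup identity of $\TMat_3(\T)$ holds in $\Pl_3$.
\end{enumerate}
\end{theorem*}

The difficulty lies with $\Omega$. The proof in \cite{Iz} develops tropical
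plactic algebras and configuration tableaux, and shows by an induction with
several cases that $\partial$ respects \eqref{eq:knt}. Cain, Klein, Kubat,
Malheiro and Okni\'nski \cite[\S5]{CKKMO} found a much shorter route to
essentially the same embedding of $\Pl_3$. It still needs this property of
co-mirroring, whose proof is left to the reader. It then puts the co-mirror
of a general element into normal form, in seven parameters, and ends with a
case analysis. Johnson and Kambites \cite[\S2]{JK} constructed a faithful
representation in every rank, whose entries are lengths of subwords that can
be read along chains of subsets of $\A_n$. They verify \eqref{eq:knt} by an
exchange lemma for these chains, followed by four cases, and prove
faithfulness by completing the columns of a tableau to a chain.

Our proof makes two simplifications.
\begin{itemize}
\item We describe $\Omega$ directly: $-\Omega(w)_{i,j}$ is the least number
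of letters whose deletion from $w$ destroys all occurrences of a single
decreasing word of consecutive letters (Key Lemma~\ref{klem}). In rank $3$
one of these words is $321$, and its entry is the only datum of a tableau
that is missing from $\mho$.
\item We reduce \eqref{eq:knt} to a test on words of length two and three
(Lemma~\ref{lem:test}), which both maps pass by inspection. We never need to
know that $\partial$ respects \eqref{eq:knt}.
\end{itemize}
The only result we quote is the easy half of Knuth's theorem, that every word
is equivalent to some tableau. The test also applies to the action of words
on columns. This gives the theorem of Johnson and Kambites without chains,
exchanges or completions (Theorem~\ref{thm:all}).

Several ingredients are borrowed, and are reproved here. The description of
$\mho$ by nondecreasing subwords is from \cite{Iz}, and its proof by cutting
a subword in two is in \cite{CKKMO}. The plan of viewing all matrix entries
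as lengths of longest subwords, and comparing them on the two sides of a
relation, is from \cite{JK}. Lemma~\ref{lem:tab} is a standard step in the
proof of Greene's theorem \cite{Gr}, and is used similarly in \cite{JK}. The
action on columns is Schensted's. Its compatibility with \eqref{eq:knt} is
classical, and its order properties were studied by Abram and Reutenauer
\cite{AR}.

\subsection*{Paper outline}
In \S\ref{sec:prelim} we fix notation and prove two general lemmas on longest
subwords. Part (i) of the theorem is proved in \S\ref{sec:clk}, and parts
(ii)--(iv) in \S\ref{sec:plc}. Faithfulness in arbitrary rank, which is not
needed for the theorem above, is treated in \S\ref{sec:all}. We close with
some remarks in \S\ref{sec:rem}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Throughout, $n\ge2$. We write $[i:j]=\{i,\dots,j\}$, which is empty for
$i>j$, and $i'=n+1-i$. The empty word is $e$, and $|w|$ is the length of $w$.
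A \textbf{subword} is a subsequence, not necessarily contiguous, and
\textbf{decreasing} means strictly decreasing. A word \textbf{avoids} $d$ if
$d$ is not one of its subwords. For a \textbf{language} $L\subseteq\A_n^*$ we
put
\[
 \len(w;L):=\max\{\,|u| : u\in L \text{ is a subword of } w\,\},
 \qquad \max\emptyset:=-\infty .
\]

\subsection{Young tableaux}
A \textbf{tableau} is a filling of a Young diagram, with longest row at the
bottom, by letters of $\A_n$ that are nondecreasing along rows and strictly
increasing up columns. Its \textbf{reading} is the concatenation of its rows
from top to bottom. We use the following classical fact
(\cite{Kn}, \cite[Chapter 5]{Lo}):
\begin{equation}\label{eq:tab}
 \text{every word is equal in $\Pl_n$ to the reading of some tableau.}
 \tag{TAB}
\end{equation}

Let $g_{k,m}(\tb)$ be the number of entries $\le m$ in the bottom $k$ rows of
a tableau $\tb$. Row $k$ has $g_{k,m}-g_{k-1,m}$ entries $\le m$ when
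$k\le m$, where $g_{0,m}=0$, and none when $k>m$. Hence \emph{the numbers
$g_{k,m}$, $1\le k\le m\le n$, determine $\tb$}.

\begin{lemma}\label{lem:tab}
Let $G_{k,m}$ be the language of words over $[1:m]$ with no decreasing
subword of length $k+1$. If $w$ is the reading of $\tb$, then
$\len(w;G_{k,m})=g_{k,m}(\tb)$.
\end{lemma}

\begin{proof}
A decreasing subword meets each row at most once, so the entries counted by
$g_{k,m}$ form a subword in $G_{k,m}$. Conversely, each column is a
decreasing subword of $w$. If it has $h$ entries $\le m$, then a subword in
$G_{k,m}$ uses at most $\min\{h,k\}$ of its entries, and this is exactly its
contribution to $g_{k,m}$.
\end{proof}

\subsection{Tropical matrices}
Matrices over $\T=\mathbb R\cup\{-\infty\}$ are multiplied by the rule
$(XY)_{i,j}=\max_t\,(X_{i,t}+Y_{t,j})$. A matrix is \textbf{upper triangular}
if its entries below the diagonal are $-\infty$. For $r\in\mathbb R$, we
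write $r+X$ for the result of adding $r$ to every entry of $X$, so that
$(r+X)(s+Y)=(r+s)+XY$.

\begin{lemma}\label{lem:cut}
Let $L=(L_{i,j})$ be a square array of languages such that, for all $i,j$
and all words $x,y$,
\begin{equation}\label{eq:cut}
 xy\in L_{i,j}\iff x\in L_{i,t}\text{ and }y\in L_{t,j}\text{ for some }t.
 \tag{CUT}
\end{equation}
Then the matrices $M_L(w):=\big(\len(w;L_{i,j})\big)$ satisfy
$M_L(vw)=M_L(v)M_L(w)$.
\end{lemma}

\begin{proof}
The subwords of $vw$ are the words $xy$, where $x$ is a subword of $v$ and
$y$ is a subword of $w$. Maximize $|x|+|y|$ subject to either side of
\eqref{eq:cut}.
\end{proof}

\section{The cloaktic and co-cloaktic representations}\label{sec:clk}

We recall the matrices of \cite{Iz}, and identify the entries of their
products.

\begin{definition}\label{def:maps}
Let $E\in\TMat_n(\T)$ have all entries on and above the diagonal equal to
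$0$. For a letter $\ell$, obtain $A_\ell$ from $E$ by raising the entries
$(i,j)$ with $i\le\ell\le j$ to $1$. Obtain $\check A_\ell$ from $E$ by
lowering the entry $(\ell',\ell')$ to $-1$. Put $\mho(e)=\Omega(e)=E$ and
\[
 \mho(\ell_1\cdots\ell_r)=A_{\ell_1}\cdots A_{\ell_r},\qquad
 \Omega(\ell_1\cdots\ell_r)=\check A_{\ell_1}\cdots\check A_{\ell_r}.
\]
\end{definition}

For $i\le j$, let $d_{i,j}:=i'\,(i+1)'\cdots j'$, a decreasing word of
consecutive letters, and let
\[
 U_{i,j}:=\{\text{nondecreasing words over }[i:j]\},\qquad
 V_{i,j}:=\{\text{words that avoid }d_{i,j}\}.
\]
For $i>j$, both languages are taken to be empty.

\begin{klemma}\label{klem}
The maps $\mho$ and $\Omega$ are multiplicative on $\A_n^*$, and
\[
 \mho(w)_{i,j}=\len(w;U_{i,j}),\qquad
 \Omega(w)_{i,j}=\len(w;V_{i,j})-|w| .
\]
\end{klemma}

\begin{proof}
Both formulas hold for $w=e$. They also hold for a letter $\ell$: when
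$i\le j$, we have $\ell\in U_{i,j}$ exactly if $i\le\ell\le j$, and
$\ell\notin V_{i,j}$ exactly if $i=j=\ell'$. By Lemma~\ref{lem:cut}, it
remains to check \eqref{eq:cut}, where we may assume $i\le j$.

For $U$, the implication $\Leftarrow$ is clear. For $\Rightarrow$, let $t$ be
the last letter of $x$, or $t=i$ if $x=e$.

For $V$, suppose that $x$ avoids $d_{i,t}$ and $y$ avoids $d_{t,j}$. Then
$xy$ avoids $d_{i,j}$, since the letter $t'$ of an occurrence could lie
neither in $x$ nor in $y$. Conversely, if $xy$ avoids $d_{i,j}$, take the
least $t\in[i:j]$ such that $x$ avoids $d_{i,t}$. The part of $d_{i,j}$
preceding $t'$ is a subword of $x$, so $y$ avoids $d_{t,j}$.
\end{proof}

In particular, $\mho(w)_{t,t}=-\Omega(w)_{t',t'}$ is the number of
occurrences of the letter $t$ in $w$.

\begin{theorem}\label{thm:clk}
$\mho$ and $\Omega$ induce monoid isomorphisms $\K_n\to\MA_n$ and
$\coK_n\to\coMA_n$.
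\end{theorem}

\begin{proof}
By Key Lemma~\ref{klem}, the equation $\mho(u)=\mho(v)$ is the definition of
equality in $\K_n$.

The word $\partial(\ell)$ is decreasing and omits only $\ell'$. So for
$i\le j$ the entry $\mho(\partial(\ell))_{i,j}$ is $1$, except that it is $0$
when $i=j=\ell'$. Thus $\mho(\partial(\ell))=1+\check A_\ell$, and therefore
\[
 \mho(\partial(w))=|w|+\Omega(w).
\]
The diagonals of $\mho(\partial(w))$ and $\Omega(w)$ sum to $(n-1)|w|$ and
$-|w|$, respectively. Each of the two matrices thus determines $|w|$, and
hence the other matrix. So $\Omega(u)=\Omega(v)$ if and only if
$\mho(\partial(u))=\mho(\partial(v))$, which is equality in $\coK_n$.
\end{proof}

\section{Representations of the plactic monoid}\label{sec:plc}

\subsection{The Knuth relations}
Fix one of the relations \eqref{eq:knt}, and write it as $p=q$. Thus
$a\le b\le c$ and $a<c$, and $q$ arises from $p$ by turning the factor $ac$
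into $ca$. A subword that omits one of the two exchanged positions is
unaffected. Therefore
\begin{equation}\label{eq:common}
 \text{apart from $p$, $q$, $ac$, $ca$, the words $p$ and $q$ have the same
 subwords.}
\end{equation}
Note also that each of $p$ and $q$ is neither nondecreasing nor decreasing.

\begin{lemma}\label{lem:test}
Suppose that a language $L$ satisfies:
\begin{enumerate}
\item[(T1)] $p\in L$ if and only if $q\in L$;
\item[(T2)] if exactly one of $ac$ and $ca$ is in $L$, then $ab$ and $bc$ are
in $L$.
\end{enumerate}
Then $\len(p;L)=\len(q;L)$.
\end{lemma}

\begin{proof}
By \eqref{eq:common} and (T1), a difference can arise only from subwords of
length $2$, and only if exactly one of $ac$ and $ca$ is in $L$. But then (T2)
supplies a common subword of length $2$ in $L$, namely $ab$ for the first
relation and $bc$ for the second.
\end{proof}

\begin{theorem}\label{thm:rep}
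The pair $(\mho,\Omega)$ induces a monoid homomorphism
$\wp_n:\Pl_n\to\MA_n\times\coMA_n$, which is onto each factor.
\end{theorem}

\begin{proof}
The factors are the images of $\mho$ and $\Omega$ by definition. By Key
Lemma~\ref{klem} and Lemma~\ref{lem:test}, it suffices to test $U_{i,j}$ and
$V_{i,j}$ for $i\le j$.

None of $p$, $q$, $ca$ lies in $U_{i,j}$. If $ac$ does, then
$i\le a\le b\le c\le j$, so $ab$ and $bc$ do too.

For $V_{i,j}$, put $d=d_{i,j}$. Since $d$ is decreasing, it is none of
$p$, $q$, $ac$. If $d\ne ca$, then (T1) follows from \eqref{eq:common}, and
(T2) is vacuous. If $d=ca$, then $c=a+1$, so the relation is $aca=caa$ or
$cac=cca$. Both sides contain $d$, while the nondecreasing words $ab$ and
$bc$ avoid it.
\end{proof}

\subsection{Rank three and semigroup identities}

\begin{theorem}\label{thm:three}
The homomorphism $\wp_3$ is injective.
\end{theorem}

\begin{proof}
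By \eqref{eq:tab}, it suffices to recover the numbers $g_{k,m}$,
$1\le k\le m\le3$, of a tableau from $\mho(w)$ and $\Omega(w)$, where $w$ is
its reading. The number $g_{m,m}$ counts all letters $\le m$. Moreover
$G_{1,m}=U_{1,m}$, and $G_{2,3}=V_{1,3}$ because $d_{1,3}=321$. So
Lemma~\ref{lem:tab} and Key Lemma~\ref{klem} give
\[
 g_{m,m}=\sum_{t\le m}\mho(w)_{t,t},\qquad
 g_{1,m}=\mho(w)_{1,m},\qquad
 g_{2,3}=g_{3,3}+\Omega(w)_{1,3}. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:id}
Every semigroup identity of $\TMat_n(\T)$ holds in $\K_n$ and in $\coK_n$,
and every semigroup identity of $\TMat_3(\T)$ holds in $\Pl_3$.
\end{corollary}

\begin{proof}
Identities pass to direct products and to subsemigroups. Apply
Theorems~\ref{thm:clk} and~\ref{thm:three}.
\end{proof}

This completes the proof of Izhakian's theorem. Explicit nontrivial
identities of $\TMat_n(\T)$, to which the corollary applies, are given in
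\cite{Iz14,Ok,CKKMO}.

\begin{example}
The tableau readings $u=3\,2233\,11223$ and $v=33\,223\,11223$ serve in
\cite{Iz} as an example with $\mho(u)=\mho(v)$. One deletion makes $u$ avoid
$321$, whereas $v$ needs two. Hence $\Omega(u)_{1,3}=-1$ and
$\Omega(v)_{1,3}=-2$.
\end{example}

\section{Faithful representations in arbitrary rank}\label{sec:all}

To obtain faithfulness for every $n$, we need arrays that satisfy
\eqref{eq:cut}, pass the test of Lemma~\ref{lem:test}, and contain all the
languages $G_{k,m}$. Column insertion provides them.

\subsection{The action on columns}
A \textbf{column} is now a subset $T\subseteq\A_n$. For a letter $a$, obtain
$a\cdot T$ by replacing the least element $\ge a$ of $T$ with $a$, or by
adjoining $a$ if there is no such element. This extends to a left action of
$\A_n^*$. Put $h_T(j)=|T\cap[1:j]|$, and order the columns by
\[
 S\le T\iff h_S(j)\ge h_T(j)\text{ for all }j .
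\]
Inserting $a$ raises $h_T(j)$ by one if $j\ge a$ and $T$ misses $[a:j]$, and
leaves it unchanged otherwise. That is,
\begin{equation}\label{eq:h}
 h_{a\cdot T}(j)=
 \begin{cases}
  h_T(j) & \text{if } j<a,\\
  \max\{h_T(j),\,1+h_T(a-1)\} & \text{if } j\ge a.
 \end{cases}
\end{equation}
Hence the action preserves the order, and $u\cdot T\le T$ for every word $u$.

Two rules hold for letters $r\le s$:
\begin{align}
 rs\cdot T&=sr\cdot T &&\text{if $T$ meets $[r:s-1]$},\label{eq:meet}\\
 rs\cdot T&=r\cdot T  &&\text{if $T$ misses $[r:s-1]$}.\label{eq:miss}
\end{align}
Indeed, in the first case $r$ acts within $T\cap[1:s-1]$, and $s$ acts
independently on $T\cap[s:n]$. In the second case, $s$ displaces the element
(if any) that $r$ would have displaced, and then $r$ displaces $s$.

\subsection{The representations}
For columns $S,T$, define the language
\[
 W_{S,T}:=\{\,u\in\A_n^* : S\le u\cdot T\,\},
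\]
which is empty unless $S\le T$. For $1\le k\le n$, list the $k$-element
columns compatibly with their order. They then index an upper triangular
matrix $\rho_k(w):=\big(\len(w;W_{S,T})\big)$.

\begin{theorem}[Johnson--Kambites]\label{thm:all}
The map $(\rho_1,\dots,\rho_n)$ induces an injective semigroup homomorphism
$\Pl_n\to\prod_{k=1}^n\TMat_{\binom nk}(\T)$.
\end{theorem}

\begin{proof}
\emph{Multiplicativity.} If $S\le x\cdot R$ and $R\le y\cdot T$, then
$S\le xy\cdot T$. Conversely, if $S\le xy\cdot T$, take $R=y\cdot T$. It has
$k$ elements when $S$ and $T$ do, because $S\le R\le T$. So \eqref{eq:cut}
holds.

\emph{The Knuth relations.} We apply Lemma~\ref{lem:test} to $W_{S,T}$. For
$a\le b<c$ the column $b\cdot T$ contains $b$, so $acb\cdot T=cab\cdot T$ by
\eqref{eq:meet}. This is (T1) for the first relation. If $T$ meets $[a:c-1]$,
then $ac\cdot T=ca\cdot T$, which gives (T1) for the second relation and
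makes (T2) vacuous. If $T$ misses $[a:c-1]$, then \eqref{eq:miss} yields
\[
 ca\cdot T\;\le\;a\cdot T\;=\;ac\cdot T\;=\;ab\cdot T
 \;\le\;b\cdot T\;=\;bc\cdot T,
\]
which gives (T2). For $a<b\le c$ the column $a\cdot T$ then misses $[b:c-1]$,
so $bca\cdot T=ba\cdot T=bac\cdot T$, which is (T1).

\emph{Injectivity.} Let $1\le k\le m\le n$, $S=[1:k]$, and $T=[m-k+1:m]$. By
\eqref{eq:tab} and Lemma~\ref{lem:tab}, it suffices to show that
$W_{S,T}=G_{k,m}$. Let $z$ be the decreasing word formed by the letters of
$T$. Then $h_{u\cdot T}(j)$ is the length of a longest decreasing subword of
$uz$ over $[1:j]$: the two numbers agree for $u=e$, and both obey the
recursion \eqref{eq:h} when a letter is prefixed to $u$. Since $S\le R$ just
means $|R|\le k$, we have $u\in W_{S,T}$ exactly when $uz$ has no decreasing
subword of length $k+1$.

This condition forces $u\in G_{k,m}$, since a letter $>m$ of $u$ could be
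prefixed to $z$. Conversely, let $u\in G_{k,m}$. A decreasing subword of $uz$
either lies in $u$, or ends in $z$ and so has all its letters in $T$. In both
cases its length is at most $k$.
\end{proof}

\begin{remark}
A letter $a$ lies in $W_{S,T}$ exactly when it belongs to some column $R$
with $S\le R\le T$. In one direction take $R=a\cdot T$, and in the other note
that $R=a\cdot R\le a\cdot T$. This is the rule that defines the generators
in \cite{JK}, so the $\rho_k$ are the diagonal blocks of the representation
constructed there.
\end{remark}

\section{Remarks and open problems}\label{sec:rem}

\begin{remark}
Our statement of Izhakian's theorem differs from the wording of \cite{Iz} in
three respects.
\begin{enumerate}
\item[(a)] There, $\wp_n$ is called surjective and $\wp_3$ an isomorphism.
These words must refer to the image, which is a subdirect product: the pair
$(A_1,E)$ is not a value of $\wp_n$, since each component determines the
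length of the word. Likewise, $\MA_n$ and $\coMA_n$ are understood here as the
monoids generated multiplicatively by the given matrices.
\item[(b)] The matrices in \cite[\S\S4--5]{Iz} carry a parameter $\kappa>0$
in place of our $1$. Multiplying all entries by $\kappa$ is an automorphism
of $\TMat_n(\T)$, so nothing is lost.
\item[(c)] For $n=1$ the assertions about $\K_1$ and $\Pl_1$ are trivial,
while $\partial$ erases every word, so that $\Omega$ does not factor through
$\coK_1$. This is why we assume $n\ge2$.
\end{enumerate}
\end{remark}

We did not use the uniqueness of the tableau in \eqref{eq:tab}. It follows
from the proof of Theorem~\ref{thm:all}, which recovers a tableau from
invariants of its plactic class.

For $n\ge4$ some of the matrices $\rho_k(w)$ have size greater than $n$, so
Theorem~\ref{thm:all} does not extend the last assertion of
Corollary~\ref{cor:id}. Our method does not address the following question,
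which is recorded as open in \cite{JM}.

\begin{problem}
Do $\Pl_n$ and $\TMat_n(\T)$ satisfy the same semigroup identities when
$n\ge4$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AR} A.~Abram and C.~Reutenauer.
The stylic monoid.
\emph{Semigroup Forum}, 105:1--45, 2022.

\bibitem{CKKMO} A.~J. Cain, G.~Klein, {\L}.~Kubat, A.~Malheiro, and
J.~Okni\'nski.
A note on identities in plactic monoids and monoids of upper-triangular
tropical matrices.
arXiv:1705.04596, 2017.

\bibitem{Gr} C.~Greene.
An extension of Schensted's theorem.
\emph{Adv. Math.}, 14:254--265, 1974.

\bibitem{Iz14} Z.~Izhakian.
Semigroup identities in the monoid of triangular tropical matrices.
\emph{Semigroup Forum}, 88:145--161, 2014.

\bibitem{Iz} Z.~Izhakian.
Tropical plactic algebra, the cloaktic monoid, and semigroup representations.
arXiv:1701.05156, 2017.

\bibitem{JK} M.~Johnson and M.~Kambites.
Tropical representations and identities of plactic monoids.
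\emph{Trans. Amer. Math. Soc.}, 374:4423--4447, 2021.

\bibitem{JM} M.~Johnson and A.~Malheiro.
A new approach to the grammic monoid.
arXiv:2511.22514, 2025.

\bibitem{Kn} D.~E. Knuth.
Permutations, matrices, and generalized Young tableaux.
\emph{Pacific J. Math.}, 34:709--727, 1970.

\bibitem{LS} A.~Lascoux and M.-P. Sch\"utzenberger.
Le mono\"{\i}de plaxique.
In \emph{Noncommutative Structures in Algebra and Geometric Combinatorics},
pages 129--156. CNR, Rome, 1981.

\bibitem{Lo} M.~Lothaire.
\emph{Algebraic Combinatorics on Words}.
Cambridge University Press, 2002.

\bibitem{Ok} J.~Okni\'nski.
Identities of the semigroup of upper triangular tropical matrices.
\emph{Comm. Algebra}, 43:4422--4426, 2015.

\bibitem{Sch} C.~Schensted.
Longest increasing and decreasing subsequences.
\emph{Canad. J. Math.}, 13:179--191, 1961.

\end{thebibliography}

\end{document}
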